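# Conformally Kähler Gray manifolds with Hermitian Ricci tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the compact, non-Kähler, locally conformally Kähler Gray manifolds with Hermitian Ricci tensor, in every dimension and with no assumption on the eigenvalues or eigendistributions of the Ricci tensor. In real dimension at least six the main step is purely local.

*MS Classification:* 53C55, 53C25. *Key words and phrases:* Gray manifold, conformal Killing tensor, locally conformally Kähler metric, special Kähler–Ricci potential.

**0. Introduction.** A Riemannian manifold $(M,g)$ with Ricci tensor $\rho$ and scalar curvature $\tau$ is a *Gray manifold* if
$$\nabla^g_X\rho(X,X)=\frac{2X\tau}{\dim M+2}\,g(X,X)\qquad\text{for all }X\in TM.$$
This class goes back to [G], and its compact members are the subject of a problem in [Bes]. A Kähler metric is Gray exactly when it is weakly Bochner-flat ([A-C-G-1], [A-C-G-T]). Compact conformally Kähler Einstein manifolds are described in [D-M-1], [D-M-2], [L] and [M-M-P].

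Jelonek [J-3] classified the compact conformally Kähler Gray manifolds whose Ricci tensor is Hermitian, i.e. $J$-invariant, under three more assumptions: $\rho$ has two eigenvalues, one eigendistribution is two-dimensional, and this distribution is integrable and totally geodesic. He found $\mathbb{CP}^n$ and $\mathbb{CP}^1$-bundles over Kähler–Einstein manifolds. He treated a related Einstein–Weyl problem in [J-4]. In real dimension four, [J-1] and [J-2] cover ruled surfaces of positive genus, and genus zero under the assumption of cohomogeneity one. Locally, four-dimensional examples may also be ambitoric [A-C-G-2].

We show that, for non-Kähler metrics, all three assumptions can be deleted, and that it is enough for the metric to be locally conformally Kähler. Let $n$ be the complex dimension.

- For $n\ge3$ the three properties follow from the Gray condition, even without compactness (Theorem 2.1). This extends the local theorem of Derdziński and Maschler [D-M-2, Corollary 9.3] from Einstein metrics to Gray metrics.
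- For $n\ge 2$, a compact non-Kähler, locally conformally Kähler Gray manifold with Hermitian Ricci tensor either belongs to Jelonek's family or is the Chen–LeBrun–Weber Einstein surface (Theorem 5.1).
- For $n=2$ no conformal assumption is needed (Corollary 5.2). This settles the genus zero case left open in [J-2].

Section 6 shows that for $n\geq 3$ none of the remaining hypotheses can be dropped. We add nothing to the Kähler case, and the existence of metrics in Jelonek's family is quoted from [J-3].

The method is to expand all tensors in formal Taylor series along the $(1,0)$-part of the Kähler connection. That this partial connection is flat is classical; compare [K].

**1. The Gray condition in terms of the Kähler metric.** Manifolds are smooth and connected. Let $(M,g_1,J)$ be a Kähler manifold of complex dimension $n\ge2$, with connection $\nabla$ and Ricci tensor $\rho_1$. Let $f>0$ be a nonconstant function, and put $g=f^{-2}g_1$ and $k=2n-2$. Then
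$$\rho\equiv\rho_1+kf^{-1}\nabla df\pmod{g_1}.\tag{1.1}$$
By the contracted Bianchi identity, $g$ is Gray if and only if the cubic form $\nabla^g_X\rho(X,X)$ is divisible by $g(X,X)$. Every symmetric 2-tensor $B$ satisfies $f^4\nabla^g_XB(X,X)\equiv\nabla_X(f^4B)(X,X)$ modulo $g(X,X)$. So $g$ is Gray if and only if, for some 1-form $\eta$,
$$\nabla_X(f^4\rho_1+kf^3\nabla df)(X,X)=2\eta(X)g_1(X,X).\tag{1.2}$$

*In Sections 1–4 we assume that $g$ is Gray and that $\rho$ is Hermitian.* By (1.1), $f$ is then a Killing potential, that is, $\xi=J\nabla f$ is a holomorphic Killing field. Hence $M'=\{df\neq0\}$ is connected and dense.

*Definition* ([D-M-1]). The potential $f$ is a *special Kähler–Ricci potential* if on $M'$ the orthogonal complement of $\mathcal D=\operatorname{span}\{\nabla f,\xi\}$ lies in an eigenspace of $\nabla df$ and in an eigenspace of $\rho_1$.

Let $T=T^{1,0}M$, and let $D$ be $\nabla$ restricted to directions in $T$. For a real function $\phi$ put $h_\phi=(\nabla\phi)^{1,0}$. Let $R$ be the Ricci endomorphism of $g_1$ acting on $T$, and set
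$$a=\partial f,\qquad h=h_f,\qquad Q=a(h),\qquad H=Dh,\qquad K=f^4R+kf^3H.$$
The endomorphisms $H,R,K$ are self-adjoint, $\ker a=h^\perp$, $Da=0$ and $h_Q=Hh$. The Ricci endomorphism of $g$ is $f^{-2}K$ plus a multiple of the identity.

A real function $\phi$ is a Killing potential if and only if $D\partial\phi=0$, and then Bochner's formula reads
$$\partial\operatorname{tr}Dh_\phi=-\partial\phi\circ R.\tag{1.3}$$
Since $\xi=i(h-\bar h)$, the derivative $h(\phi)$ is real for every real $\xi$-invariant function $\phi$. In particular, if such a function satisfies $\partial\phi=\gamma a$ on $M'$, then $\gamma$ is real.

The curvature of $g_1$ has type $(1,1)$. Hence, for a tensor field $\Psi$ built on $T$ and $T^*$, the iterated derivatives $D^j\Psi$ are symmetric in the $j$ directions. Fix $p\in M'$ and define the *series of $\Psi$ at $p$* to be the formal power series
$$\sum_{j\ge0}\frac1{j!}(D^j\Psi)_p(X,\dots,X),\qquad X\in T_p.$$
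Its constant term is $\Psi(p)$. Taking series respects tensor products and contractions, and it turns $D$ into ordinary differentiation. It does not respect conjugation, so self-adjointness and reality will be used only on $M$. We denote a field and its series by the same letter.

The series of $f$ is the affine function $t=f(p)+a_p(X)$. Complete it to affine coordinates $t,w^1,\dots,w^{n-1}$ on $T_p$; in Section 2 the $w^j$ vanish at the origin. The index $0$ refers to $t$, Latin indices refer to $w$, and Greek indices refer to both. Thus $K\partial_\beta=K^\gamma_\beta\partial_\gamma$, $a=dt$, $Q=h^0$ and $H^\gamma_\beta=\partial_\beta h^\gamma$.

**Lemma 1.1.** *At every point of $M'$ the series satisfy*
$$\partial_\alpha K^\gamma_\beta+\partial_\beta K^\gamma_\alpha=2\eta_\alpha\delta^\gamma_\beta+2\eta_\beta\delta^\gamma_\alpha,\tag{1.4}$$
$$\partial_iK^\gamma_j=\partial_jK^\gamma_i,\qquad kH^\gamma_j=t^{-2}\partial_jK^\gamma_0-t^2\partial_0(t^{-4}K^\gamma_j),\tag{1.5}$$
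$$\partial_\beta\operatorname{tr}H=-t^{-4}K^0_\beta+kt^{-1}H^0_\beta,\tag{1.6}$$
$$[H,K]^0_j=h^\alpha\partial_\alpha K^0_j.\tag{1.7}$$

*Proof.* Polarizing (1.2) and evaluating on two vectors of $T$ and one of $\bar T$ gives (1.4). The Ricci form is closed, so $\partial_\alpha R^\gamma_\beta$ is symmetric in $\alpha,\beta$, as is $\partial_\alpha H^\gamma_\beta$. With $R=t^{-4}K-kt^{-1}H$ this gives (1.5). Equation (1.6) is (1.3) for $\phi=f$.

The field $\xi$ preserves $K$, and $\nabla\xi=iH$ on $T$. Therefore
$$[H,K]=\nabla_hK-\nabla_{\bar h}K=D_hK-(D_hK)^*.$$
By (1.4), $(D_hK)h=2\eta(h)h$, so $a\circ(D_hK)^*$ vanishes on $\ker a$. Thus $a\wedge\big(a\circ([H,K]-D_hK)\big)=0$, which is (1.7). $\diamondsuit$

**2. Complex dimension at least three.**

**Theorem 2.1.** *Let $n\ge3$, and let $g=f^{-2}g_1$ be a Gray metric with Hermitian Ricci tensor, where $g_1$ is Kähler and $f$ is nonconstant. Then $f$ is a special Kähler–Ricci potential. On $M'$ the distribution $\mathcal D$ is integrable and totally geodesic for $g$. The Ricci tensor of $g$ has a single eigenvalue $\lambda$ on $\mathcal D$ and a single eigenvalue $\mu$ on $\mathcal D^\perp$, and*
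$$\mu-\lambda=f^{-2}(C+Af)\tag{2.1}$$
*for some real constants $C,A$.*

*Proof. Step 1: the form of the series.* By (1.4) and (1.5),
$$\partial_iK^\gamma_j=\eta_i\delta^\gamma_j+\eta_j\delta^\gamma_i.$$
Thus $K^0_j=p_j(t)$. The expression $\partial_m\partial_iK^l_j$ is symmetric in $m,i$. Contracting $l$ with $j$ shows that $\partial_m\eta_i$ is symmetric, and then $\partial_m\eta_j\,\delta^l_i=\partial_i\eta_j\,\delta^l_m$. Since $n-1\ge2$, we get $\eta_j=u_j(t)$. Writing $u(w)=u_jw^j$, we have
$$K^l_j=\Lambda^l_j(t)+u_jw^l+u(w)\delta^l_j.$$
The other components of (1.4) say that
$$\partial_0K^l_0=0,\qquad p_j'+\partial_jK^0_0=2u_j,\qquad\partial_0K^l_j+\partial_jK^l_0=(\partial_0K^0_0)\delta^l_j.$$
The last two give $K^0_0=\kappa(t)+(2u-p')(w)$ and
$$\partial_jK^l_0=\big(\kappa'+(u'-p'')(w)\big)\delta^l_j-(\Lambda^l_j)'-u_j'w^l.$$
Symmetry of $\partial_i\partial_jK^l_0$ forces $p''=2u'$. Then $\partial_0K_0^l=0$ shows that $u'$ and $\Lambda'-\kappa'I$ are constant. So there are constant covectors $b,c,\tilde c,S$ and constant matrices $C,A$ such that $u=b+tS$ and
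$$\begin{aligned}K^0_j&=c_j+\tilde c_jt+S_jt^2,&K^l_j&=C^l_j+tA^l_j+u_jw^l+(\kappa+u(w))\delta^l_j,\\K^0_0&=\kappa+(2b-\tilde c)(w),&\partial_jK^l_0&=-A^l_j-S_jw^l-S(w)\delta^l_j.\end{aligned}\tag{2.2}$$
Put $v=4t^{-3}b+2t^{-2}S$ and $\psi=-t^2(t^{-4}\kappa)'$. By (1.5),
$$\begin{aligned}kH^0_j&=4t^{-3}c_j+2t^{-2}(b_j+\tilde c_j)+2t^{-1}S_j,\\kH^l_j&=4t^{-3}C^l_j+2t^{-2}A^l_j+v_jw^l+(\psi+v(w))\delta^l_j.\end{aligned}\tag{2.3}$$
Hence $k\,\partial_j\operatorname{tr}H=k\,\partial_0H^0_j+nv_j$, and (1.6) for $\beta=j$ reduces to $(k+4)(3t^{-4}c_j+t^{-3}\tilde c_j)=0$. Thus $c=\tilde c=0$.

*Step 2: $S=0$.* We now have $kQ=2t^{-2}u(w)+q(t)$ for some series $q$, and $kH^0_0=q'-v(w)$. Multiply (1.7) by $k$ and compare the terms linear in $w$. On the left they are
$$\big(4t^{-2}u(w)u_j-t^2v(w)S_j\big)-\big(4t^{-2}b(w)u_j+t^2S(w)v_j+t^2v(w)S_j\big)=-2S(w)S_j-8t^{-1}b(w)S_j.$$
The right side is $2tS_j\,kQ$, with linear part $4S(w)S_j+4t^{-1}b(w)S_j$. So $S(w)S_j=0$, that is, $S=0$.

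*Step 3: $b=0$.* Since $K^0_j=0$ at every point, $a\circ K=\kappa_0a$ on $M'$ for a real function $\kappa_0$, whose series is $K_0^0$. Consider the real function
$$\phi=\frac{n\kappa_0-\operatorname{tr}K}{n-2}.$$
By (2.2) its series is $\sigma-(\operatorname{tr}C+t\operatorname{tr}A)/(n-2)$, where $\sigma=b(w)$. This is affine at every point, so $\phi$ is a Killing potential on $M'$.

The series of the real $\xi$-invariant function $kQ-2f^{-2}\phi$ depends on $t$ only. So $\partial(kQ-2f^{-2}\phi)=\chi a$, where $\chi$ is real and its series depends on $t$ only. Passing to gradients, we get
$$h_\phi=\tfrac12f^2(kHh-\chi h)+2f^{-1}\phi h.\tag{2.4}$$
Write $O_d$ for a polynomial in $w$ of degree at most $d$ whose coefficients are series in $t$. By (2.3),
$$kh^0=2t^{-2}\sigma+O_0,\qquad kh^l=4t^{-3}\sigma w^l+O_1.$$
Since $(Hh)^\gamma=h^\alpha\partial_\alpha h^\gamma$, we obtain $(Hh)^0=O_1$ and $k^2(Hh)^l=8t^{-6}\sigma^2w^l+O_2$. Then (2.4) gives
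$$kh^0_\phi=4t^{-3}\sigma^2+O_1,\qquad kh^l_\phi=12t^{-4}\sigma^2w^l+O_2,\qquad k\operatorname{tr}Dh_\phi=12n\,t^{-4}\sigma^2+O_1.$$
On the other hand, $R^0_j=O_0$ and $R^l_j=-3t^{-4}(b_jw^l+\sigma\delta^l_j)+O_0$. The terms linear in $w$ in (1.3) therefore give $24n\,\sigma b_j=6k\,\sigma b_j$. As $24n\ne6k$, we have $b=0$.

*Step 4: the eigenvalues on $\ker a$.* Now $H^0_j=K^0_j=0$ at every point, so $h$ is an eigenvector of the self-adjoint endomorphisms $H$ and $K$. The series $Q$ and the matrix $\mathsf H=(H^l_j)$ depend on $t$ only, and $Hh=Q'h$, $Kh=\kappa h$. Applying $\partial_j$ to these two equations gives
$$Q\mathsf H'+\mathsf H^2=Q'\mathsf H,\qquad(C+tA)\mathsf H=QA.$$
(For the first of these, compare [D-P].) Thus $Z=\mathsf H/Q$ satisfies $Z'=-Z^2$.

Choose the $w^j$ so that the self-adjoint endomorphism $H_p|_{\ker a}$ is diagonal. Then $Z$ is diagonal, and each entry $z_i$ is either $0$ or of the form $1/(t-t_i)$. By (2.3), $C$ and $A$ are diagonal too. With $\theta_i=Qz_i$ we have
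$$k\theta_i=4C_it^{-3}+2A_it^{-2}+\psi,\qquad(C_i+tA_i)z_i=A_i.\tag{2.5}$$
Put $\theta=\sum\theta_i$. For $\beta=0$, (1.6) reads $Q''+\theta'=-t^{-4}\kappa+kt^{-1}Q'$. Differentiating, we get
$$\psi=t^2Q'''-ktQ''+kQ'+t^2\theta''.\tag{2.6}$$

Suppose that $z_1\neq z_2$. Both $1/(z_1-z_2)$ and $z_1/(z_1-z_2)$ are polynomials, and so is $t^3Q(z_1-z_2)$ by (2.5). Hence $Q$ and $\theta_1$ are Laurent polynomials in $t$ with a pole of order at most 3 at $t=0$. By (2.5) the same holds for $\psi$ and for all $\theta_i$. Denote the coefficient of $t^{-j}$ by $[\,\cdot\,]_j$. Then (2.6) says that
$$[\psi]_{j+1}=(j+1)(j+2)[\theta]_{j+1}-j(j+2)(j+k+1)[Q]_j.\tag{2.7}$$
Call an index $i$ *singular* if $z_i=1/t$, and let $d\le n-1$ be the number of singular indices. By (2.5), $C_i=0$ for singular $i$. For the other indices, $z_i$ is regular at $0$ and $A_i=C_iz_i(0)$.

Taking $j=3$ in (2.7) gives $[Q]_3=0$. So $[\theta_i]_3$ equals $[Q]_2$ for singular $i$ and is zero otherwise. Taking $j=2$ gives
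$$[\psi]_3=(12d-8k-24)[Q]_2.$$

Let $d=0$. The coefficient of $t^{-3}$ in (2.5) gives $C_i=2(k+3)[Q]_2$ for all $i$, so $A_i=2(k+3)[Q]_2z_i(0)$. The coefficient of $t^{-2}$ then gives
$$[\psi]_2=k[Q]_2z_i(0)-2A_i=-(3k+12)[Q]_2z_i(0).$$
Thus neither $C_i$ nor $A_i$ depends on $i$. So $\theta_1=\theta_2$, a contradiction.

Let $d>0$. For a singular index, (2.5) gives $k[Q]_2=[\psi]_3$, that is, $(9k+24-12d)[Q]_2=0$. Since $12d\le6k$, we get $[Q]_2=0$, and hence all $C_i$ vanish. Some index is not singular. For that index $A_i=0$ and $[\theta_i]_2=0$, so $[\psi]_2=0$. But (2.7) with $j=1$ gives $[\psi]_2=6(d-n)[Q]_1$. Hence $[Q]_1=0$, so all $[\theta_i]_2$ and all $A_i$ vanish. Again $\theta_1=\theta_2$, a contradiction.

So $\mathsf H$, $C$ and $A$ are scalar matrices. As $p$ was arbitrary, $H$, $K$ and $R$ are scalar on $\ker a$ throughout $M'$. Thus $f$ is a special Kähler–Ricci potential.

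The difference $\Delta=f^2(\mu-\lambda)$ of the two eigenvalues of $K$ is real and $\xi$-invariant, and its series is $C+At$. Thus $\partial\Delta=Aa$, where $A$ is a real function with $\partial A=0$. Since $M'$ is connected, (2.1) follows. Finally, $\nabla_hh=Q'h$ and $\nabla_{\bar h}h=0$, so $\mathcal D$ is integrable and totally geodesic for $g_1$. The same holds for $g$, because $\nabla f\in\mathcal D$. $\diamondsuit$

**3. Complex dimension two.** Let $n=2$. Let $K^\circ$ be the trace-free part of $K$, regarded also as a real endomorphism of $TM$.

**Proposition 3.1.** *One of the following holds.*

(a) *The metric $g$ is Einstein.*

(b) *The conclusions of Theorem 2.1 hold.*

(c) *There are real constants $C,e$, not both zero, such that $\phi=-\frac1{12}f\tau-\frac C{2f}$ is a Killing potential, $df\wedge d\phi\not\equiv0$, and*
$$df\circ K^\circ=-(\tfrac C2+f\phi)\,df+f^2d\phi,\qquad d\phi\circ K^\circ=(e-\phi^2)\,df+(\tfrac C2+f\phi)\,d\phi.\tag{3.1}$$

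*Proof.* There is now a single coordinate $w$. Put $\Delta=K^1_1-K^0_0$. By (1.4), $K^0_1$ depends on $t$ only, $K^1_0$ depends on $w$ only, $\partial_1\Delta=\partial_0K^0_1$ and $\partial_0\Delta=-\partial_1K^1_0$. Hence
$$K^0_1=c+\tilde ct+St^2,\qquad K^1_0=e-Aw-Sw^2,\qquad\Delta=C+At+\tilde cw+2Stw$$
with constant coefficients. Substitute (1.5) into (1.6) for $\beta=1$, using $\partial_1H^0_0=\partial_0H^0_1$. The terms in $K^0_0$ and in $S$ cancel, leaving $18ct^{-4}+6\tilde ct^{-3}=0$. Thus
$$dt\circ K^\circ=-\tfrac12\Delta\,dt+St^2dw,\qquad dw\circ K^\circ=(e-Aw-Sw^2)\,dt+\tfrac12\Delta\,dw,\tag{3.2}$$
where $\Delta=C+At+2Stw$.

The divergence of $K^\circ$ has components $\partial_\gamma(K^\circ)^\gamma_\beta$, and (3.2) shows that it equals $3t^{-1}(a\circ K^\circ+\frac C2a)$. The contracted Bianchi identity for $g$, written in terms of $g_1$, is $\frac14d\tau=f^4\operatorname{div}(f^{-6}K^\circ)$. Therefore
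$$a\circ K^\circ+\tfrac1{12}f^3\partial\tau=\tfrac12Ca.$$
This holds at every point, so it defines a function $C$ on $M'$ with $\partial C=0$. Evaluating on $h$ shows that $C$ is real, hence constant.

Define $\phi$ as in (c). Then
$$\partial(\phi/f)=f^{-3}\big(a\circ K^\circ+\tfrac C2a\big),$$
which is the first equation of (3.1). By (3.2) the series of the right side is the differential of $(Sw+A/2)/t$. So the series of $\phi$ is $Sw+A/2$ plus a constant multiple of $t$. Hence $\phi$ is a $\xi$-invariant Killing potential on $M'$, and by continuity on $M$. Since $h(\phi)$ is real, the following conditions at a point of $M'$ are equivalent: $df\wedge d\phi=0$; $\ \partial f\wedge\partial\phi=0$; $\ S=0$.

Suppose that $df\wedge d\phi\equiv0$. Then $h$ is an eigenvector of $K$. As at the end of Section 2, the difference of the eigenvalues of $K$ is $C+Af$ with real constants $C,A$. If both vanish, (a) holds. Otherwise (1.7) reads $(C+At)H^0_1=0$. So $h$ is an eigenvector of $H$ as well, and (b) holds.

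Suppose that $df\wedge d\phi\not\equiv0$. The holomorphic bivector $h\wedge h_\phi$ is then nonzero on a connected dense set. At a point of this set, take the series of $\phi$ as the coordinate $w$. Comparing (3.2) with the first equation of (3.1) gives $S=1$ and $A=0$. So the $(1,0)$-part of the second equation of (3.1) holds, with a function $e$ satisfying $\partial e=0$. On this set $K^\circ$ is nonzero and self-adjoint, so its determinant on $T$ satisfies
$$-\det K^\circ=\tfrac14C^2+Cf\phi+ef^2>0.\tag{3.3}$$
Hence $e$ is real, and therefore constant, and $(C,e)\ne(0,0)$. $\diamondsuit$

**4. Compact toric surfaces.**

**Proposition 4.1.** *If $M$ is compact, case* (c) *of Proposition 3.1 does not occur.*

*Proof.* Assume (c). The Killing fields $J\nabla f$ and $J\nabla\phi$ commute, and the closure of the group they generate is a torus. It preserves $f$ and $\phi$, so its principal orbits have dimension two, and hence so does the torus. Thus $M$ is toric, with moment map $(t,\phi)$, where now $t=f$. We use the following standard facts ([De], [F, §2.5]).

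(i) The image $P$ of the moment map is a convex polygon. The moment map has rank 2 over the interior, rank 1 over the open edges, and rank 0 over the vertices.

(ii) Each edge is cut out by a unique affine function $L\ge0$ on $P$ such that $h_L(L)/L\to1$ at the open edge. We call the constant covector $dL$ the *normal* of the edge; it is the primitive inward normal.

(iii) If $P$ is a triangle, its normals sum to zero. If $P$ is a quadrilateral, two opposite normals sum to zero, and the sum of the other two is an integer multiple of them.

Note that $t>0$ on $P$.

*The case $C=0$.* Here $e>0$ by (3.3). Let $l_0+l_1t+l_2\phi=0$ be the equation of an edge. Over the open edge, $l_1df+l_2d\phi=0$ is the only linear relation between $df$ and $d\phi$. Composing it with $K^\circ$ and using (3.1), we get
$$l_2^2e=(l_1t+l_2\phi)^2=l_0^2.$$
So the line containing the edge passes through one of the points $(0,\pm\sqrt e)$. These points lie outside $P$. Hence each lies on at most two such lines, and never on the lines of two adjacent edges. So $P$ is a quadrilateral with no parallel sides, contrary to (iii).

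*The case $C\neq0$.* Replace $\phi$ by $\nu=-(\phi+et/C)/C$. Then (3.1) becomes
$$dt\circ K^\circ=-C\big((\tfrac12-t\nu)dt+t^2d\nu\big),\qquad d\nu\circ K^\circ=C\big(\nu^2dt+(\tfrac12-t\nu)d\nu\big).$$
By (3.3), $4t\nu<1$ in the interior of $P$. Define $x\ge y$ on $P$ by
$$L_z:=tz^2-z+\nu=t(z-x)(z-y),$$
and put $W=x^2-y^2$. (These are ambitoric coordinates, as in [A-C-G-2].) In the interior we have $x+y=1/t$, $W>0$, and
$$dt=-t^2(dx+dy),\qquad d\nu=t^2(y^2dx+x^2dy),$$
$$dx\circ K^\circ=-\tfrac C2t(x-y)\,dx,\qquad dy\circ K^\circ=\tfrac C2t(x-y)\,dy.$$
So $dx$ and $dy$ are orthogonal.

Define $U,V>0$ by $\frac12|dx|^2=U/(t^2W)$ and $\frac12|dy|^2=V/(t^2W)$. On invariant functions,
$$h=-\frac{U\partial_x+V\partial_y}W,\qquad h_\nu=\frac{y^2U\partial_x+x^2V\partial_y}W.$$
These fields commute, which means that locally $U=U(x)$ and $V=V(y)$.

The series of $t$ and $\nu$ are affine coordinates. So $\operatorname{tr}H$ is the divergence of $h$ with respect to $dt\wedge d\nu=-t^4W\,dx\wedge dy$. Thus
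$$Q=t^2\frac{U+V}W,\qquad\operatorname{tr}H=-\frac{U'+V'}W+\frac{4Q}t,$$
and (1.6) becomes
$$t^{-4}dt\circ K=d\Big(\frac{U'+V'}W\Big)-2t\,d\Big(\frac{U+V}W\Big).$$
Evaluating on $\partial_x-\partial_y$ gives
$$W(U''-V'')-4(xU'+yV')+4(U+V)=CW^3.\tag{4.1}$$
Applying $\partial_x\partial_y$ gives $yU'''+xV'''=12CxyW$, in which the variables separate. Integrating and substituting back into (4.1), we find
$$U(x)=F(x)+\epsilon_1x,\qquad V(y)=-F(y)-\epsilon_2y,\tag{4.2}$$
where $F$ is an even polynomial of degree six with leading coefficient $C/10$. By connectedness, (4.2) holds on the whole interior of $P$.

The Gram determinant of $\partial t,\partial\nu$ is $t^4UV$, so $U(x)V(y)=0$ on $\partial P$. Hence the image of the interior under $(x,y)$ is open and closed in a component of $\{U>0\}\times\{V>0\}$. It is therefore a bounded rectangle $(x_1,x_2)\times(y_1,y_2)$, with
$$U(x_i)=V(y_i)=0,\qquad y_2\le x_1,\qquad x_1+y_1>0.$$
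In particular $x_1>0$. We have
$$h_{L_z}(L_z)=\frac{t^2}W\big((y^2-z^2)^2U(x)+(x^2-z^2)^2V(y)\big).$$
By (ii), the normals of the edges $x=x_i$ and $y=y_i$, in the basis $dt,d\nu$, are
$$-\frac{(x_i^2,1)}{U'(x_i)}\qquad\text{and}\qquad\frac{(y_i^2,1)}{V'(y_i)}.\tag{4.3}$$

*Suppose that $y_2=x_1$.* Then $P$ is a triangle and $\epsilon_1=\epsilon_2$, so $V=-U$. Put $(r_1,r_2,r_3)=(y_1,x_1,x_2)$, $s=r_1+r_2+r_3$ and $\Pi(z)=\prod(z-r_i)$. All the sums $r_i+r_j$ with $i\ne j$ are positive; let $\varpi$ be the product of these three sums.

We have $U=\Pi\Gamma$ with $\Gamma$ a cubic. Since $U$ has no terms in $z^5$ or $z^3$,
$$\Gamma=\gamma_1\prod(z+r_i)+\gamma_2(z+s),\qquad\gamma_1\ne0.$$
Up to a factor, the only linear relation among the vectors $(r_i^2,1)$ has coefficients $(s-r_i)/\Pi'(r_i)$. So by (iii) and (4.3), the number
$$(s-r_i)\Gamma(r_i)=2\gamma_1\varpi r_i+\gamma_2(s^2-r_i^2)$$
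does not depend on $i$. The $r_i$ are distinct, so $\gamma_1=0$, a contradiction.

*Suppose that $y_2<x_1$.* Then $P$ is a quadrilateral. Since $x_1^2\ne x_2^2$, (iii) forces $y_1=-y_2$. Rescaling the variable preserves the form (4.2) and the linear relations among the vectors (4.3), so we may assume that $y_2=1$. Then $\epsilon_2=0$, $F(1)=0$ and $F'(1)>0$. By (iii) there is an integer $j$ with
$$\frac{(x_1^2,1)}{U'(x_1)}+\frac{(x_2^2,1)}{U'(x_2)}=j\,\frac{(1,1)}{F'(1)}.$$
Put $s=x_1+x_2$, $r=1+x_1x_2$ and $m=r^2+s^2$, so that $r>s>2$. The last equation says that, for some $c>0$,
$$U'(x_1)=c(x_2-x_1)(x_1^2-1),\qquad U'(x_2)=-c(x_2-x_1)(x_2^2-1),\qquad j=\frac{sF'(1)}{c(r^2-s^2)}>0.$$
Hence $U=-c(z^2-1)\Pi-\Pi^2q$, where now $\Pi=(z-x_1)(z-x_2)$ and $q$ is a quadratic with leading coefficient $q_2\neq0$.

The polynomial $U$ has no terms in $z^5$ or $z^3$, and $U(1)+U(-1)=2F(1)=0$. These three linear conditions give
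$$q=q_2\Big(z^2+2sz+\frac{4rs^2}m-1\Big),\qquad c=2q_2\Big(s^2+r-\frac{4rs^2}m\Big).$$
Consequently
$$F'(1)=\frac{U'(1)-U'(-1)}2=\frac{2q_2(r^2-s^2)(2rs^2-3m)}m,\qquad j=\frac{s(2rs^2-3m)}{(s^2+r)m-4rs^2}.$$
Since $m>2rs$ and $r>s>2$, the denominator of $j$ is positive. It exceeds the numerator by
$$s^2(r-s)^2+(r+3s)m-4rs^2>0.$$
Thus $0<j<1$, which is impossible for an integer. $\diamondsuit$

**5. The classification.** Let $(N,g_N)$ be a compact Kähler manifold of complex dimension $n-1$, with Kähler form $\omega_N$ and Ricci tensor $\varkappa g_N$. Let $0\le\alpha\le1$, and let $\vartheta$ be a connection form on a principal circle bundle over $N$ with $d\vartheta=\alpha\omega_N$. If $\alpha=1$, we require this bundle to be the Hopf fibration over $\mathbb{CP}^{n-1}$, with $g_N$ a Fubini–Study metric.

Let $\Theta$ be smooth on $[-1,1]$ and positive on $(-1,1)$, with $\Theta(\pm1)=0$ and $\Theta'(\pm1)=\mp2$. Then
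$$g_1=\frac{dz^2}{\Theta(z)}+\Theta(z)\vartheta^2+\ell\,g_N,\qquad\ell=1+\alpha z,\tag{5.1}$$
extends to a Kähler metric on a bundle $\mathbb P(\mathcal L\oplus\mathcal O)\to N$ if $\alpha<1$, and on $\mathbb{CP}^n$ if $\alpha=1$.

We use the following theorem of Derdziński and Maschler ([D-M-1], Theorem 29.2 of the arXiv version). A compact Kähler manifold with a special Kähler–Ricci potential and $n\geq2$ has, up to scale, the form (5.1), and the potential is an affine function of $z$. The function $\varkappa$ is constant, except possibly when $n=2$.

**Theorem 5.1.** *Let $(M,g,J)$ be a compact locally conformally Kähler manifold of complex dimension $n\ge2$ which is not Kähler. Then $g$ is a Gray metric with Hermitian Ricci tensor if and only if, up to scale, one of the following holds.*

(a) *$g=f^{-2}g_1$, where $g_1$ is given by* (5.1) *with $N$ Kähler–Einstein, $f=1+\beta z$ with $0<|\beta|<1$, and $Y=\Theta/\ell$ satisfies, for some constant $E$,*
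$$\Big(Y'+\frac{n\alpha}\ell Y\Big)'-\frac{2(n-1)\beta}fY'+\frac{2\varkappa}{\ell^2}=\frac{2E}{f^4}.\tag{5.2}$$

(b) *$n=2$, and $g$ is either the Page metric or the Chen–LeBrun–Weber metric* [C-L-W] *on $\mathbb{CP}^2\sharp2\overline{\mathbb{CP}}{}^2$.*

The Page metric also occurs in (a).

*Proof.* Let $g$ be Gray with Hermitian Ricci tensor. On the universal cover, $f^2g$ is Kähler for some nonconstant function $f>0$, and Sections 1–3 apply there. Each deck transformation multiplies $f$ by a constant.

Suppose that one of these constants is not 1. Then $f$ takes infinitely many values on every orbit, while the curvature invariants of $g$ are constant on orbits. If (2.1) holds, this forces $C=A=0$. In case (c) of Proposition 3.1, formula (3.3) shows that
$$-f^{-4}\det K^\circ=-\tfrac14C^2f^{-4}+\big(e-\tfrac1{12}C\tau\big)f^{-2}$$
is such an invariant. This forces $C=e=0$, which is excluded. So $g$ is Einstein. But a compact Einstein locally conformally Kähler manifold is globally conformally Kähler [M-M-P, Theorem 1.1], a contradiction. Hence $f$ is defined on $M$.

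If $n=2$ and $g$ is Einstein, we apply LeBrun's theorem [L]: a non-Kähler Einstein Hermitian metric on a compact complex surface is, up to scale and isometry, one of the two metrics in (b).

In all other cases, Theorem 2.1 and Propositions 3.1 and 4.1 show that $f$ is a special Kähler–Ricci potential and that (2.1) holds. So after rescaling, $g_1$ has the form (5.1) and $f=1+\beta z$ with $0<|\beta|<1$.

The Laplacian of $z$ is $\delta=\ell Y'+n\alpha Y$. On $\mathcal D$ and $\mathcal D^\perp$ respectively, $\nabla dz$ has the eigenvalues $\Theta'/2$ and $\alpha Y/2$, while $\rho_1$ has the eigenvalues $-\delta'/2$ and $(\varkappa-\alpha\delta/2)/\ell$. By (1.1), $\mu-\lambda$ equals $\frac12f^2\ell$ times the left side of (5.2). By (2.1), $\varkappa$ is therefore constant also when $n=2$.

For metrics of this form, [J-3, Proposition 2] states that $g$ is Gray if and only if $\mu-\lambda$ is a constant multiple of the coefficient $\ell/f^2$ of $g_N$ in $g$. This condition is (5.2).

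The same computation shows that the metrics in (a) are Gray. Their Ricci tensor is Hermitian because $f$ is a Killing potential. The metrics in (b) are Einstein. $\diamondsuit$

*Remark.* Equation (5.2), with the boundary conditions on $\Theta$, is the problem studied in another coordinate in [J-3, Section 7]. Solutions with $\beta\ne0$ are found there on $\mathbb{CP}^n$ and, for a suitable scale of $g_N$, on every bundle as above with $\alpha\ne0$. For $\alpha=0$ they exist exactly when $n\ge4$ or $\varkappa>0$.

**Corollary 5.2.** *Every compact non-Kähler Hermitian surface which is Gray and has Hermitian Ricci tensor appears in Theorem 5.1. In particular, on $\mathbb{CP}^2$ and on ruled surfaces of genus zero, every such metric admits an isometric action of cohomogeneity one.*

*Proof.* A compact Hermitian surface with Hermitian Ricci tensor is locally conformally Kähler [A-G], so Theorem 5.1 applies. If $M$ is simply connected, the base $N$ in (a) is a round sphere, and $U(2)$ acts with three-dimensional orbits. The Page metric is also $U(2)$-invariant. $\diamondsuit$

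**6. The remaining hypotheses.** The Chen–LeBrun–Weber surface is neither $\mathbb{CP}^2$ nor a $\mathbb{CP}^1$-bundle, so Theorem 2.1 fails for $n=2$.

A product of Kähler–Einstein manifolds has parallel Hermitian Ricci tensor, and so does its product with the Page metric. Such products can have any number of Ricci eigenvalues. Hence neither the word "non-Kähler" nor the conformal assumption can be omitted in higher dimensions.

The assumption that $\rho$ is Hermitian cannot be omitted either.

**Proposition 6.1.** *Let $g_1$ be the Fubini–Study metric on $\mathbb{CP}^n$, and let*
$$u=\frac{\sum_{j=0}^n a_j|Z_j|^2}{\sum_{j=0}^n|Z_j|^2},$$
*where the $a_j$ are distinct positive numbers. Then $g=u^{-1}g_1$ is a conformally Kähler Gray metric whose Ricci tensor has $n$ distinct eigenvalues at some point.*

*Proof.* Normalize the holomorphic sectional curvature of $g_1$ to be 4. Along a geodesic with arc length $s$, the function $u$ is a linear combination of $1$, $\cos2s$ and $\sin2s$. Hence $u'''=-4u'$. For $f=\sqrt u$ this gives
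$$(f^3f'')'=\tfrac12uu'''=-(u^2)'.$$
Since $\rho_1=(2n+2)g_1$, equation (1.2) holds with $\eta=2\,d(u^2)$. So $g$ is Gray.

At the point $[1:0:\dots:0]$, the eigenvalues of $\nabla df$ are proportional to $a_j-a_0$ for $j=1,\dots,n$. By (1.1), $\rho$ has $n$ distinct eigenvalues there. $\diamondsuit$
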